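\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\eqd}{\overset{d}{=}}
\DeclareMathOperator{\gen}{gen}

\title[A Short Proof of Mean-field Fluctuations]{A Short Proof of Mean-field Fluctuations for First-Passage Percolation with Symmetric Kernels}
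\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Dey and Kim determined the joint asymptotics of the passage time, the hopcount and the geodesic for first-passage percolation driven by a rapidly mixing symmetric Markov kernel. We give a short proof of their theorem that does not explore the graph. We fix a path and bound from below the probability that it is optimal, using a first moment and an elementary inequality for splitting edges into independent copies. The resulting lower bound on the law of the geodesic has total mass tending to one, so no upper bound is needed. The argument also gives total variation limits for the passage time and the hopcount, and it extends in a few lines to edge laws with relative hazard error $o(1/\log N)$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

First-passage percolation (FPP), which goes back to Hammersley and Welsh~\cite{HW65}, is the study of shortest paths in a graph with independent random edge lengths. On the complete graph, typical distances are understood down to their fluctuations. Janson~\cite{Jan99} found the limit law for exponential weights. Bhamidi and van der Hofstad~\cite{BvdH12} found it for Weibull weights, together with a central limit theorem for the number of edges of the optimal path.

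Spatial models with slowly decaying interactions~\cite{CD16,vdHL24} also show mean-field behavior. Dey and Kim~\cite{DK26} recently proved that the complete-graph fluctuations persist whenever the normalized edge intensities form a symmetric Markov kernel that mixes quickly. They also showed that the geodesic is close in total variation to a trajectory of that kernel. Their proof grows two clusters until each has about $\sqrt N$ vertices, couples them to branching processes, and controls the rate at which they collide. The conclusion, however, concerns a single path. This suggests a question: \emph{can the law of the geodesic be read off from the probability that a given path is optimal?}

In this article we show that it can, and that only a lower bound on this probability is required. We obtain the main theorem of~\cite{DK26} in full and in a somewhat stronger form. The one substantial result that we quote is the classical limit theorem for branching processes, which is needed to define the limit law.

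\subsection{The model}\label{sec:model}

Take a simple graph on $[N]=\{1,\dots,N\}$ and a symmetric cost $f_N:[N]^2\to(0,\infty]$ that is finite exactly on its edges. Edge $e$ has weight $W_e=f_N(e)\omega_e$, and $T_N(u,v)$ is the least total weight of a path from $u$ to $v$. We work under the three hypotheses of~\cite{DK26}.

\begin{assumption}\label{ass:weights}
For a fixed $\theta>0$, the noises $\omega_e$ are i.i.d.\ with $\pr(\omega_e>t)=e^{-t^\theta}$, $t\ge0$.
\end{assumption}

\begin{assumption}\label{ass:rows}
The sum $\Sigma_N:=\sum_yf_N(x,y)^{-\theta}$ is positive and does not depend on $x$.
\end{assumption}

Then $P_N(x,y):=f_N(x,y)^{-\theta}/\Sigma_N$ is a symmetric stochastic matrix with zero diagonal. Put $\fa_N:=(\Gamma(\theta+1)\Sigma_N)^{1/\theta}$. The rescaled weights $X_e:=\fa_NW_e$ satisfy
\begin{equation}\label{eq:law}
\pr(X_e>s)=\exp\bigl(-P_N(e)s^\theta/\Gamma(\theta+1)\bigr),\qquad s\ge0.
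\end{equation}

\begin{assumption}\label{ass:kernel}
Let $\Pi_N$ be the matrix with all entries $1/N$. For some fixed integer $r\ge1$, $\eta\in(0,1)$ and $C<\infty$, and all large $N$,
\[
\|P_N-\Pi_N\|_{2\to2}\le1-\eta,\qquad \max_xP_N^{2r}(x,x)\le C/N.
\]
\end{assumption}

In particular the graph is connected. As the weights are continuous, geodesics are almost surely unique.

\subsection{Main Results}\label{sec:results}

Fix a vertex $o_N$ and choose $U_N$ uniformly among the other vertices, independently of the weights. Let $\pi_N=(x_0,\dots,x_{H_N})$ be the geodesic from $o_N$ to $U_N$, so that $H_N$ is its hopcount, and put $\overline T_N:=\fa_NT_N(o_N,U_N)-\log N$.

The limit law involves the Crump--Mode--Jagers (CMJ) process whose individuals give birth according to Poisson processes of intensity
\[
\mu(\dd s):=s^{\theta-1}\,\dd s/\Gamma(\theta),\qquad s>0.
\]
Let $M_\infty$ be the limit of $e^{-t}$ times its population at time $t$ (see Section~\ref{sec:cmj}). With independent copies $M_\infty,M_\infty'$ and an independent variable $G$ satisfying $\pr(G\le x)=\exp(-e^{-x})$, set
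\[
Y_\theta:=-\log M_\infty-\log M'_\infty-G-\log\theta.
\]
The following is the main theorem of Dey and Kim~\cite{DK26}.

\begin{theorem}[Passage time, hopcount and geodesic]\label{thm:main}
Let Assumptions~\ref{ass:weights}--\ref{ass:kernel} hold.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em,itemsep=1ex]
\item With $Z$ standard normal and independent of $Y_\theta$,
\begin{equation}\label{eq:joint}
\biggl(\overline T_N,\ \frac{H_N-\theta^{-1}\log N}{\theta^{-1}\sqrt{\log N}}\biggr)\Rightarrow(Y_\theta,Z),
\end{equation}
and $\pr(\overline T_N>x)\to\E\exp(-\theta M_\infty M_\infty'e^x)$ for every $x\in\dR$.

\item If $(S_j)_{j\ge0}$ is a $P_N$-chain from $o_N$, independent of $(\overline T_N,H_N)$, then
\begin{equation}\label{eq:path}
\E\Bigl[\dtv\Bigl(\cL\bigl(\pi_N\mid\overline T_N,H_N\bigr),\,\cL\bigl((S_j)_{j=0}^{H_N}\mid H_N\bigr)\Bigr)\Bigr]\to0.
\end{equation}
Fix $k\ge0$ and $M<\infty$. For deterministic $\psi_N:[N]^{k+1}\to[-M,M]$, let $\overline\psi_N$ be the mean of $\psi_N$ over $k+1$ consecutive states of the $P_N$-chain with uniform start. Then
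\begin{equation}\label{eq:lln}
\frac1{H_N-k+1}\sum_{i=0}^{H_N-k}\psi_N(x_i,\dots,x_{i+k})-\overline\psi_N\to0\quad\text{in probability},
\end{equation}
where the average is read as zero if $H_N<k$.
\end{enumerate}
For fixed $\theta,r,\eta,C$, all limits are uniform in $o_N$ and $P_N$, using the bounded-Lipschitz metric in~\eqref{eq:joint}. The limit~\eqref{eq:lln} is also uniform in $\psi_N$.
\end{theorem}

We deduce it from one statement, which in addition gives total variation convergence of $\overline T_N$ and a local limit theorem for $H_N$.

\begin{theorem}[Total variation limit]\label{thm:tv}
Let Assumptions~\ref{ass:weights}--\ref{ass:kernel} hold. Take $Y_\theta$, a standard normal $Z$ and a $P_N$-chain $(S_j)$ from $o_N$, all independent, and put
\[
H_N^*:=\max\bigl\{1,\lfloor(\log N+Z\sqrt{\log N})/\theta\rfloor\bigr\}.
\]
Then, uniformly in $o_N$ and $P_N$ for fixed $\theta,r,\eta,C$,
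\[
\Delta_N:=\dtv\Bigl(\cL(\overline T_N,H_N,\pi_N),\ \cL\bigl(Y_\theta,H_N^*,(S_j)_{j=0}^{H_N^*}\bigr)\Bigr)\to0.
\]
\end{theorem}

\subsubsection{Extension to general edge-weight distributions}

The proof also recovers the edge-weight universality theorem of~\cite{DK26}.

\begin{theorem}[Edge-weight universality]\label{thm:general}
Keep Assumptions~\ref{ass:rows} and~\ref{ass:kernel}, and let the $W_e$ be independent, positive and finite, with continuous laws. Fix $c>0$ and replace $\fa_N$ by $c^{1/\theta}\fa_N$ in the definitions of $X_e$ and $\overline T_N$. Suppose that each $\cH_e(s):=-\log\pr(X_e>s)$ is finite and absolutely continuous on $[0,2\log N]$, and that almost everywhere on this interval
\[
\biggl|\frac{\Gamma(\theta)\cH_e'(s)}{P_N(e)s^{\theta-1}}-1\biggr|\le\eps_N,\qquad\text{where }\eps_N\log N\to0.
\]
Then the conclusions of Theorems~\ref{thm:main} and~\ref{thm:tv} hold. For a fixed sequence $(\eps_N)$ they are also uniform over the edge laws.
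\end{theorem}

\subsection{Proof mechanism}\label{sec:mechanism}

Fix a path $\gamma$ with $h$ edges from $o_N$. Up to a factor $1+o(1)$, the probability that it ends at $U_N$ and has rescaled weight in $\dd t$ is
\[
\frac1N\cdot\prod_{i=1}^hP_N(\gamma_{i-1},\gamma_i)\cdot\frac{t^{h\theta-1}}{\Gamma(h\theta)}\,\dd t.
\]
The Markov chain is already visible here, and Stirling's formula turns the last factor into the Gaussian law of the hopcount. What remains is the probability that no detour between two vertices of $\gamma$ is a shortcut.

Detours overlap one another in complicated ways. But giving different detours independent copies of a shared edge can only make a shortcut more likely (Lemma~\ref{lem:split}). We split the edges so that detours share only their first $k$ and last $k$ steps. The shared parts then form independent trees, the middle parts are independent, and a first moment bounds the probability of no shortcut from below (Proposition~\ref{prop:detour}). The bound depends on $\gamma$ only through its weights.

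The trees attached along $\gamma$ add up to two size-biased copies of $\theta M_\infty$, and this produces exactly the density of $Y_\theta$. Thus the law of the geodesic asymptotically dominates another probability measure, and so the two must agree.

\subsection{Related work}\label{sec:related}

The only earlier proof of Theorem~\ref{thm:main} that we know is that of~\cite{DK26}, which builds on the two-source exploration of~\cite{DK26b}. Its main steps are a Cox representation of the collision time, estimates on deleted descendants, a spectral second-moment bound, and an age--generation profile limit. None of these is used here.

For sparse Erd\H{o}s--R\'enyi graphs there are proofs that count paths. Daly, Schulte and Shneer~\cite{DSS23} compute all moments of the number of light paths. Ma and Maillard~\cite{MM25}, following Kistler, Schertzer and Schmidt~\cite{KSS20} on the hypercube, condition on neighborhoods of the endpoints and apply the Chen--Stein method. We borrow from these last two papers the division of a path into two ends and a middle, but we need neither a coupling of neighborhoods with trees nor a Poisson approximation.

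Our other ingredients also have precedents. Martinsson~\cite{Mar16,Mar18} proved first-order results on hypercubes and Cartesian powers by bounding from below, through first moments, the chance that a path is not undercut. Lemma~\ref{lem:split} is a form of McDiarmid's clutter percolation theorem~\cite{McD81,McD83}. Lemma~\ref{lem:cmj}(ii) is the spine description of a size-biased martingale limit~\cite{LPP95,Lyo97}, and the final step is the idea behind Scheff\'e's lemma. The contribution here is to combine these so that the lower bound is asymptotically exact.

\subsection{Notation}\label{sec:notation}

We write $\cL$ for the law of a random element and $\dtv(\nu,\nu')=\sup_E|\nu(E)-\nu'(E)|$. Throughout, $L:=\log N$, $P:=P_N$ and $m_N:=\max_{x,y}P(x,y)$. A \emph{walk} is a sequence of successively adjacent vertices, and a \emph{path} is a walk with distinct vertices. For a walk $\rho$, we let $|\rho|$ be its number of steps, $P[\rho]$ the product of $P(e)$ over its steps, and $X(\rho)$ the sum of $X_e$ over its steps. For $l\ge1$ and $t\in\dR$, put $Q_l(t):=\max\{t,0\}^{l\theta}/\Gamma(l\theta+1)$. Finally, $0=\tau_0<\tau_1<\cdots$ is a random walk with step law $e^{-s}\mu(\dd s)$, which is $\mathrm{Gamma}(\theta,1)$.

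\subsection{Structure of the paper}

Section~\ref{sec:prelim} collects elementary facts about path weights, the CMJ process and the kernel. Section~\ref{sec:detours} contains the lower bound on the probability of optimality. Theorems~\ref{thm:main} and~\ref{thm:tv} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:general} in Section~\ref{sec:general}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Path weights}

The variable $\tau_h$ has law $\mathrm{Gamma}(h\theta,1)$ and is independent of the ratios $(\tau_i/\tau_h)_{i\le h}$. Hence, writing $s_i=w_1+\dots+w_i$, for every measurable $F\ge0$ we have
\begin{equation}\label{eq:dirichlet}
\int F\bigl((s_i)_{i=0}^h\bigr)\prod_{i=1}^h\mu(\dd w_i)=\int_0^\infty\E F\bigl((t\tau_i/\tau_h)_{i=0}^h\bigr)\,\frac{t^{h\theta-1}}{\Gamma(h\theta)}\,\dd t.
\end{equation}
In particular $\mu^{*l}((0,t])=Q_l(t)$. By~\eqref{eq:law},
\begin{equation}\label{eq:density}
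\pr(X_e\in\dd s)=P(e)\,e^{-P(e)Q_1(s)}\mu(\dd s)\le P(e)\,\mu(\dd s).
\end{equation}
Therefore every path $\rho$ with $|\rho|\ge1$ satisfies
\begin{equation}\label{eq:first}
\pr\bigl(X(\rho)\le t\bigr)\le P[\rho]\,Q_{|\rho|}(t),\qquad t\in\dR.
\end{equation}

\subsection{The CMJ process}\label{sec:cmj}

Start the process from one individual born at time $0$. Let $\sigma_u$ be the birth time of an individual $u$, let $\gen(u)$ be its generation, and let $\mathcal N(t)$ count the individuals born by time $t$. Then $\E\mathcal N(t)=1+\sum_{l\ge1}Q_l(t)$.

We quote the following theorem~\cite{Ner81,JN84}. Suppose that the reproduction intensity $\mu$ is nonlattice, that $\int e^{-s}\mu(\dd s)=1$, that $\int e^{-\beta s}\mu(\dd s)<\infty$ for some $\beta<1$, and that $\sum_{\gen(u)=1}e^{-\sigma_u}$ has finite variance. Then $e^{-t}\mathcal N(t)$ converges almost surely and in $L^1$. The limit $M_\infty$ has mean $1/\int se^{-s}\mu(\dd s)$ and is almost surely positive on survival.

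For our $\mu$ we have $\int e^{-\beta s}\mu(\dd s)=\beta^{-\theta}$ for all $\beta>0$, the variance is $2^{-\theta}$, and survival is certain. Thus
\begin{equation}\label{eq:cmj}
M_\infty>0\ \text{a.s.},\qquad e^{-t}\,\E\mathcal N(t)\to\E M_\infty=1/\theta.
\end{equation}
Put $V:=\theta M_\infty$ and $V_k:=\sum_{\gen(u)=k}e^{-\sigma_u}$, so that $\E V=\E V_k=1$. Using i.i.d.\ copies of the CMJ process, indexed by $i\ge0$ and independent of $(\tau_i)$, define
\[
\widehat V:=\sum_{i\ge0}e^{-\tau_i}V^{(i)},\qquad \widehat V_k:=\sum_{i\ge0}e^{-\tau_i}V_k^{(i)}.
\]
Both have finite mean, since $\E e^{-\tau_i}=2^{-\theta i}$. A prime will denote an independent copy.

\begin{lemma}\label{lem:cmj}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item $\widehat V_k\to\widehat V$ in $L^1$ as $k\to\infty$.
\item $\E f(\widehat V)=\E[Vf(V)]$ for all bounded measurable $f$.
\item $\pr(Y_\theta>x)=\E\exp(-\theta M_\infty M'_\infty e^x)$, and $Y_\theta$ has the positive continuous density
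\[
p(x)=\theta^{-1}e^x\,\E\exp\bigl(-\theta^{-1}e^x\,\widehat V\widehat V'\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V^u$ be the analogue of $V$ for the subtree rooted at $u$. Counting only the descendants of generation $k$ and using Fatou's lemma gives $V\ge\sum_{\gen(u)=k}e^{-\sigma_u}V^u$. Both sides have mean one, so
\begin{equation}\label{eq:fixed}
V=\sum_{\gen(u)=k}e^{-\sigma_u}V^u\quad\text{a.s.}
\end{equation}
Hence $V_k$ is the conditional mean of $V$ given the birth times up to generation $k$, and $V_k\to V$ in $L^1$ by L\'evy's theorem. Since $\E|\widehat V_k-\widehat V|\le\sum_i2^{-\theta i}\,\E|V_k-V|$, this proves (i).

For (ii), apply the Mecke formula~\cite[Chapter~4]{LP17} to the Poisson process of pairs $(\sigma_u,V^u)$ with $\gen(u)=1$. By~\eqref{eq:fixed} with $k=1$,
\[
\E[Vf(V)]=\int\E\bigl[V'f(V+e^{-s}V')\bigr]\,e^{-s}\mu(\dd s).
\]
So a variable $V^*$ with law $v\,\pr(V\in\dd v)$ satisfies $V^*\eqd V+e^{-\tau_1}V^*$, where $V$, $\tau_1$ and $V^*$ are independent on the right. Iterating, $V^*\eqd\sum_{i<n}e^{-\tau_i}V^{(i)}+e^{-\tau_n}V^*$, and $n\to\infty$ gives $V^*\eqd\widehat V$.

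Finally, integrating out $G$ gives the tail formula in (iii). It equals $\E\exp(-\theta^{-1}e^xVV')$, whose derivative is $-\theta^{-1}e^x\,\E[VV'\exp(-\theta^{-1}e^xVV')]$. Now apply (ii) to $V$ and to $V'$.
\end{proof}

\subsection{Kernel estimates}

\begin{lemma}\label{lem:kernel}
Under Assumption~\ref{ass:kernel}, for all vertices $x,y$,
\begin{align}
P^l(x,y)&\le m_N\le(C/N)^{1/(2r)}&&(l\ge1),\label{eq:small}\\
|NP^l(x,y)-1|&\le C(1-\eta)^{l-2r}&&(l>2r).\label{eq:mix}
\end{align}
Moreover, there are finite constants $c_k\to1/\theta$, depending only on $\theta,r,\eta,C$, such that
\begin{equation}\label{eq:green}
\sum_{l\ge k}P^l(x,y)\,Q_l(t)\le c_k\,e^t/N\qquad(k>2r,\ t\in\dR).
\end{equation}
\end{lemma}

\begin{proof}
Each entry of $P^l$ is an average of entries of $P$. By symmetry, and by Jensen's inequality for the spectral measure at $x$, we have $P(x,y)^2\le P^2(x,x)\le P^{2r}(x,x)^{1/r}$. This gives~\eqref{eq:small}. Next,
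\[
P^l(x,y)-1/N=\bigl\langle P^r\mathbf 1_x,\ (P-\Pi_N)^{l-2r}P^r\mathbf 1_y\bigr\rangle,\qquad\|P^r\mathbf 1_x\|_2^2=P^{2r}(x,x)\le C/N,
\]
so~\eqref{eq:mix} follows from Cauchy--Schwarz. Finally, for every $t_0>0$,
\[
b_k:=\sup_{t\ge0}e^{-t}\sum_{l\ge k}Q_l(t)\le\max\Bigl\{\sum_{l\ge k}Q_l(t_0),\ \sup_{t\ge t_0}e^{-t}\,\E\mathcal N(t)\Bigr\}.
\]
Letting $k\to\infty$ and then $t_0\to\infty$ gives $\limsup_kb_k\le1/\theta$ by~\eqref{eq:cmj}. In view of~\eqref{eq:mix}, we may take $c_k:=(1+C(1-\eta)^{k-2r})\max\{b_k,1/\theta\}$.
\end{proof}

\section{Detours from a fixed path}\label{sec:detours}

Fix a path $\gamma=(\gamma_0,\dots,\gamma_h)$ and times $s=(s_i)_{i=0}^h$ with $0=s_0<s_1<\dots<s_h=t$. A \emph{detour} is a path $\rho$ from some $\gamma_i$ to some $\gamma_j$, with $i<j$, that shares no edge with $\gamma$. It is a \emph{shortcut} if $X(\rho)\le s_j-s_i$. Set
\[
q(\gamma,s):=\pr(\text{no detour is a shortcut}),\qquad\overline q(\gamma,t):=\E\,q\bigl(\gamma,(t\tau_i/\tau_h)_{i=0}^h\bigr).
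\]
The event defining $q$ does not involve the weights on $\gamma$.

\begin{lemma}\label{lem:optimal}
If the $i$th edge of $\gamma$ has weight $s_i-s_{i-1}$ for each $i$, and there is no shortcut, then $\gamma$ is a geodesic.
\end{lemma}

\begin{proof}
Cut any path from $\gamma_0$ to $\gamma_h$ at its visits to the vertices of $\gamma$. A piece joining $\gamma_i$ to $\gamma_j$ is an edge of $\gamma$, a detour or a reversed detour, so its weight is at least $|s_j-s_i|$. These bounds add up to at least $t$.
\end{proof}

\subsection{Splitting edges}

\begin{lemma}\label{lem:split}
Consider finitely many paths $\rho$ with thresholds $b(\rho)\in\dR$, and give each edge $e$ of each $\rho$ an arbitrary label $c(\rho,e)$. Let the variables $X_{e,c}\eqd X_e$ be independent over all pairs $(e,c)$. Then
\[
\pr\bigl(X(\rho)>b(\rho)\text{ for all }\rho\bigr)\ \ge\ \pr\Bigl(\sum_{e\in\rho}X_{e,c(\rho,e)}>b(\rho)\text{ for all }\rho\Bigr).
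\]
\end{lemma}

\begin{proof}
Start from the right side and merge the copies of one edge $e$ into a single variable. Condition on the variables of all other edges. Since a path uses $e$ at most once, the event is then either impossible or of the form $\bigcap_c\{X_{e,c}>u_c\}$ for some numbers $u_c$. Merging changes its probability from $\prod_c\pr(X_e>u_c)$ to $\min_c\pr(X_e>u_c)$, which is no smaller. Repeat for every edge.
\end{proof}

\subsection{The probability of no shortcut}

The next bound is the core of the proof. It is not asymptotic, and its right side does not depend on the vertices of $\gamma$.

\begin{proposition}\label{prop:detour}
Let $k>2r$ and $\delta:=h^2m_N\sum_{l=1}^{3k}Q_l(t)$. Then
\[
q(\gamma,s)\ge\E\exp\bigl(-c_ke^tAB/N\bigr)-2\delta,
\]
where, with all copies of $V_k$ independent,
\[
A:=\sum_{i=0}^{h-1}e^{-s_i}V_k^{(i)},\qquad B:=\sum_{i=0}^{h-1}e^{-(t-s_{h-i})}V_k'^{(i)}.
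\]
\end{proposition}

\begin{proof}
We may assume $\delta<1$. By~\eqref{eq:first} and~\eqref{eq:small}, the expected number of shortcuts with fewer than $3k$ edges is at most
\[
\sum_{i<j}\ \sum_{l=1}^{3k-1}P^l(\gamma_i,\gamma_j)\,Q_l(t)\le\delta.
\]
It remains to treat the \emph{long} detours $\rho=(z_0,\dots,z_l)$, those with $l\ge3k$.

\medskip\noindent\textbf{Splitting.}
Divide such a $\rho$ into a head $\alpha=(z_0,\dots,z_k)$, a middle $\beta=(z_k,\dots,z_{l-k})$ and a reversed tail $\alpha'=(z_l,\dots,z_{l-k})$. For $1\le a\le k$, label the $a$th edge of $\alpha$ by $(+,z_0,\dots,z_a)$ and the $a$th edge of $\alpha'$ by $(-,z_l,\dots,z_{l-a})$. Label the edges of $\beta$ by $\rho$ itself. By Lemma~\ref{lem:split}, it suffices to bound from below the probability of no long shortcut when differently labelled edges have independent weights.

For each sign and each walk $(y_0,\dots,y_a)$ with $1\le a\le k$, introduce the copy of $X_{\{y_{a-1},y_a\}}$ labelled $(\pm,y_0,\dots,y_a)$, whether or not a detour uses it. For a $k$-step walk $\alpha$, let $D^\pm(\alpha)$ be the sum of the $k$ copies with the given sign that belong to its initial segments. Put
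\[
R^\pm(x):=\sum_{\alpha\text{ from }x,\ |\alpha|=k}e^{-D^\pm(\alpha)}.
\]
The $2N$ variables $R^\pm(x)$ are independent, because they use different labels.

Each of them is stochastically dominated by $V_k$. To see this, place the ancestor of the CMJ process at $x$, and place each child of an individual at $y$ independently according to $P(y,\cdot)$. The children placed at the various sites $z$ form independent Poisson processes of intensities $P(y,z)\mu$. By~\eqref{eq:law}, the age of the parent at the first birth at $z$ has the law of $X_{\{y,z\}}$. Keep, recursively, only the first child at each site. The kept individuals of generation $k$ are indexed by the $k$-step walks $\alpha$ from $x$, and their birth times have the joint law of the $D^\pm(\alpha)$. So $R^\pm(x)$ has the law of a sub-sum of $V_k$.

\medskip\noindent\textbf{The first moment.}
Condition on all signed copies. No two middles share a variable, so the long detours are now shortcuts independently, with probabilities $p_\rho$. If $\rho$ runs from $\gamma_i$ to $\gamma_j$, then~\eqref{eq:first} gives
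\[
p_\rho\le P[\beta]\,Q_{|\beta|}\bigl(s_j-s_i-D^+(\alpha)-D^-(\alpha')\bigr).
\]
Also $p_\rho\le m_NQ_1(t)\le\delta$, since the first edge of $\beta$ must weigh at most $t$. We have $|\beta|\ge k$, so we can sum over $\beta$ by~\eqref{eq:green}. Summing next over $\alpha$, $\alpha'$ and $i<j$, we get
\begin{align*}
\sum_\rho p_\rho&\le\frac{c_k}N\sum_{i<j}e^{s_j-s_i}R^+(\gamma_i)R^-(\gamma_j)\\
&\le\frac{c_ke^t}N\Bigl(\sum_{i=0}^{h-1}e^{-s_i}R^+(\gamma_i)\Bigr)\Bigl(\sum_{j=1}^he^{-(t-s_j)}R^-(\gamma_j)\Bigr)=:\Lambda.
\end{align*}
The conditional probability of no long shortcut is therefore
\[
\prod_\rho(1-p_\rho)\ge e^{-\Lambda/(1-\delta)}\ge e^{-\Lambda}-\delta,
\]
where the last step uses the AM--GM inequality $y\le(1-\delta)y^{1/(1-\delta)}+\delta$. As the $\gamma_i$ are distinct, $\Lambda$ is stochastically dominated by $c_ke^tAB/N$. Taking expectations completes the proof.
\end{proof}

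\subsection{Averaging over the weights of the path}

\begin{proposition}\label{prop:average}
Let $N\to\infty$, possibly along a subsequence, and let $\gamma=\gamma^{(N)}$ be paths and $t=t_N$ times with $|\gamma|/L\to1/\theta$ and $t-L\to x\in\dR$. Then
\[
\liminf\,\overline q(\gamma,t)\ge\E\exp\bigl(-\theta^{-1}e^x\,\widehat V\widehat V'\bigr)=\theta e^{-x}p(x).
\]
\end{proposition}

\begin{proof}
Fix $k>2r$ and put $h=|\gamma|$ and $n=\lceil h/2\rceil$. To realize the random times in $\overline q$, take the first $n$ steps of $(\tau_i)$, followed by the first $h-n$ steps of an independent copy $(\tau_i')$ in reverse order. Multiply all these steps by $\lambda:=t/(\tau_n+\tau'_{h-n})$. Then
\[
s_i=\lambda\tau_i\quad(i\le n),\qquad t-s_{h-i}=\lambda\tau_i'\quad(i\le h-n),
\]
and $\lambda\to1$ almost surely by the law of large numbers.

For every $i<h$ we have $s_i\ge s_{\lfloor i/2\rfloor}=\lambda\tau_{\lfloor i/2\rfloor}$. So once $\lambda\ge1/2$, the $i$th term of $A$ is at most $\exp(-\tau_{\lfloor i/2\rfloor}/2)V_k^{(i)}$. These bounds have summable means, and hence are almost surely summable. By dominated convergence, $A\to\widehat V_k$ almost surely. In the same way $B\to\widehat V_k'$, an independent copy.

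By~\eqref{eq:small}, $\delta\to0$. Proposition~\ref{prop:detour} and bounded convergence now give
\[
\liminf\,\overline q(\gamma,t)\ge\E\exp\bigl(-c_ke^x\,\widehat V_k\widehat V_k'\bigr).
\]
Let $k\to\infty$, and use $c_k\to1/\theta$ together with Lemma~\ref{lem:cmj}(i) and (iii).
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:tv}}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:tv}}\label{sec:proof-tv}

We prove $\Delta_N\to0$ along an arbitrary sequence of admissible kernels and roots. Uniformity follows by choosing a nearly worst pair for each $N$.

Let $\nu_N$ and $\nu_N^*$ be the laws of $(\overline T_N,H_N,\pi_N)$ and $(Y_\theta,H_N^*,(S_j)_{j=0}^{H^*_N})$. With respect to Lebesgue measure times counting measure, $\nu_N^*$ has density $p(x)\,\pr(H_N^*=h)\,P[\gamma]$ at $(x,h,\gamma)$. Fix $K>0$. Let $\cG_N$ be the set of triples in which $\gamma$ is a path from $o_N$ with $h$ edges, $|x|\le K$, and $z:=(\theta h-L)/\sqrt L$ satisfies $|z|\le K$.

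For such a $\gamma$, the event $U_N=\gamma_h$ has probability $1/(N-1)\ge1/N$. This event, the weights on $\gamma$ and the weights off $\gamma$ are independent. Hence Lemma~\ref{lem:optimal}, \eqref{eq:density} and~\eqref{eq:dirichlet} give, for Borel sets $I\subseteq[-K,K]$ and with $t=L+x$,
\begin{equation}\label{eq:lower}
\pr\bigl(\overline T_N\in I,\ \pi_N=\gamma\bigr)\ge P[\gamma]\int_Ie^{-hm_NQ_1(t)}\cdot\overline q(\gamma,t)\cdot\frac{t^{h\theta-1}}{N\,\Gamma(h\theta)}\,\dd x.
\end{equation}
We estimate the three factors uniformly on $\cG_N$. The first tends to one by~\eqref{eq:small}. The second is at least $(1-o(1))\theta e^{-x}p(x)$. Indeed, $p$ is positive and continuous, so a violating sequence would contradict Proposition~\ref{prop:average} along a subsequence on which $x$ converges. For the third, put $a=h\theta$. Stirling's formula and $a\log(t/a)+a-t=-z^2/2+o(1)$ give
\[
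\frac{t^{a-1}}{N\,\Gamma(a)}=e^x\,\frac{t^{a-1}e^{-t}}{\Gamma(a)}=(1+o(1))\,e^x\,\frac{e^{-z^2/2}}{\sqrt{2\pi L}}=(1+o(1))\,\theta^{-1}e^x\,\pr(H_N^*=h),
\]
since $\pr(H_N^*=h)=\pr(z\le Z<z+\theta/\sqrt L)$.

Multiplying the three estimates shows that $\nu_N\ge(1-o(1))\nu_N^*$ as measures on $\cG_N$. Both are probability measures, so
\[
\Delta_N=\sup_E\bigl(\nu_N^*(E)-\nu_N(E)\bigr)\le o(1)+\nu_N^*(\cG_N^c).
\]
By~\eqref{eq:small}, the chain repeats a vertex within $h=O(L)$ steps with probability at most $h^2m_N=o(1)$. Therefore
\[
\limsup_{N\to\infty}\Delta_N\le\pr(|Y_\theta|>K)+\pr(|Z|>K),
\]
and letting $K\to\infty$ finishes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:main}(a)}

We have $(\theta H_N^*-L)/\sqrt L\to Z$ almost surely, and the law of $(Y_\theta,H_N^*)$ does not depend on $P_N$ or $o_N$. So~\eqref{eq:joint} and its uniformity follow from Theorem~\ref{thm:tv}. The tail formula is Lemma~\ref{lem:cmj}(iii).\qed

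\subsection{Proof of Theorem~\ref{thm:main}(b)}

The laws of $(\overline T_N,H_N)$ and $(Y_\theta,H_N^*)$ are within $\Delta_N$ in total variation. This remains true after we append to each pair an independent chain, stopped at the second coordinate. By the triangle inequality,
\[
\dtv\Bigl(\cL(\overline T_N,H_N,\pi_N),\ \cL\bigl(\overline T_N,H_N,(S_j)_{j=0}^{H_N}\bigr)\Bigr)\le2\Delta_N.
\]
These two laws have the same $(\overline T_N,H_N)$-marginal, so their distance equals the expectation in~\eqref{eq:path}.

For~\eqref{eq:lln}, put $\zeta_i:=\psi_N(S_i,\dots,S_{i+k})-\overline\psi_N$, so that $|\zeta_i|\le2M$. This variable would have mean zero if $S_i$ were uniform. Hence the Markov property and~\eqref{eq:mix} give
\[
\bigl|\E(\zeta_j\mid S_0,\dots,S_{i+k})\bigr|\le2MC(1-\eta)^{j-i-k-2r}\qquad(j-i>k+2r).
\]
Summing the resulting bounds on $\E\zeta_i\zeta_j$ yields $\E(n^{-1}\sum_{i<n}\zeta_i)^2\le C'M^2/n$ for all $n\ge1$, where $C'$ depends only on $k,r,\eta,C$. Since $H_N^*$ is independent of the chain and tends to infinity, \eqref{eq:lln} holds for $(S_j)_{j=0}^{H_N^*}$, uniformly in $\psi_N$, $P_N$ and $o_N$. Theorem~\ref{thm:tv} transfers it to $\pi_N$.\qed

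\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

In Section~\ref{sec:proof}, the edge laws enter only through the first two factors in~\eqref{eq:lower}. We check both, for $N$ so large that $\eps_N<1$ and $t\le L+K<2L$.

On $[0,2L]$, the hazard assumption gives
\[
\pr(X_e\in\dd s)\ge(1-\eps_N)P(e)\,e^{-(1+\eps_N)P(e)Q_1(s)}\mu(\dd s).
\]
So the first factor is replaced by $(1-\eps_N)^h\exp(-(1+\eps_N)hm_NQ_1(t))$. This still tends to one, because $h=O(L)$ and $\eps_NL\to0$.

For the second factor, put $\kappa_N:=(1+\eps_N)^{1/\theta}$. For $s\le2L$ we have $\pr(X_e>s)\ge\exp(-P(e)Q_1(\kappa_Ns))$. We can therefore couple the weights with independent weights $X_e^\circ$ of law~\eqref{eq:law} so that $X_e\ge\min\{X_e^\circ/\kappa_N,\,2L\}$. A shortcut for the weights $X$ and times $(s_i)$ has all its edge weights below $2L$. It is thus also a shortcut for the weights $X^\circ$ and times $(\kappa_Ns_i)$. Consequently the second factor is at least the Weibull quantity $\overline q(\gamma,\kappa_Nt)$. Since $\kappa_Nt-t\to0$, Proposition~\ref{prop:average} gives the same lower bound as before. The rest of Section~\ref{sec:proof} applies unchanged, along any sequence of admissible kernels, roots and edge laws.\qed

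\end{document}
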